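\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={140mm,215mm},centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Obs}[Thm]{Observation}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Rid}{\operatorname{Rid}}
\newcommand{\id}[1]{\langle #1\rangle}
\newcommand{\x}{\mathrm x}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
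\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[The characteristic polyhedron without flags]
{Invariance of Hironaka's characteristic polyhedron without flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cossart, Jannsen and Schober proved that the level of a compact face of the characteristic polyhedron, and the filtration it defines, depend only on the singularity and a flag. We replace the equality of flags by a necessary and sufficient condition, which also applies to non-compact faces of positive level. We prove compatibility with regular base change and a sharp finite determinacy bound. Finally, for an infinite residue field of any characteristic, we show that the polyhedra of a singularity with boundary have a largest member, which therefore depends on no choice.
\end{abstract}

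\maketitle

\section*{Introduction}

The characteristic polyhedron $\Delta(J;u)$ of Hironaka \cite{H} refines the tangent cone of a singularity $A=R/J$. It supplies numbers that control resolution in dimensions two and three \cite{CJSa}, \cite{CS1}, \cite{CP}. Its construction involves two choices, the regular local ring $R$ and the parameters $u$. Cossart, Jannsen and Schober \cite{CJSc} removed the first choice and reduced the second, face by face, to the choice of a flag. We determine exactly which changes of $u$ preserve the filtration of a face, and we construct a polyhedron that does not depend on $u$ at all.

We first fix the setting. Let $(A,\fm,k)$ be a Noetherian local ring. For $v=(v_1,\dots,v_d)$ in $\fm$, put $G(v):=\gr_\fm(A/\id v)$. We call $v$ a \emph{Hironaka system} if it is a regular sequence and the directrix of $G(v)$ is zero. This is the standing hypothesis of \cite{CJSc}. The main examples are the \emph{transversal} systems, whose classes in $\fm/\fm^2$ restrict to linear coordinates on the directrix of $A$. We write $\Delta(A,v)\subset\IR^d_{\ge0}$ for the characteristic polyhedron.

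A linear form $\La(\x)=\la_1\x_1+\dots+\la_d\x_d$ will always have real coefficients $\la_i\ge0$. It is \emph{positive} if all $\la_i>0$. Put
$$\de_\La(A,v):=\inf\{\La(\x)\mid \x\in\Delta(A,v)\}\in[0,\infty].$$
This number is non-zero if $\La$ is positive. Assume that $A$ is complete and that $v$ is a Hironaka system. Then $v$ can be extended to generators $(v,z)$ of $\fm$ that compute the polyhedron, and $\La$ defines the filtration
$$F^\al_\La(v):=\id{\,v^az^b\mid \La(a)+\de_\La(A,v)\,|b|\ge\al\,},\qquad\al\in\IR,$$
where $\infty\cdot0=0$. We will see that it does not depend on $z$. For positive $\La$ with $\de_\La(A,v)<\infty$ it is, up to scaling, the filtration of \cite{CJSc}, and we denote its graded ring by $\gr_\La(A,v)$. In that case the ideals are open, so completeness is no restriction. The rings in the following four theorems are complete.

By \cite[Theorem A]{CJSc}, two Hironaka systems give the same $\de_\La$ and, if this is finite, the same filtration, provided that $\La$ is positive and rational and that the flags agree:
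$$\id{v_i\mid\la_i\ge\al}=\id{v'_i\mid\la_i\ge\al}\qquad\text{for all }\al.$$
In particular, the ideal $\id v$ is not allowed to move. Our first result gives the exact condition.

\begin{ThmIntro}\label{A}
Let $v,v'$ be Hironaka systems of length $d$ in $A$, and let $\La$ be a linear form with $\de_\La(A,v)>0$. The following are equivalent.
\begin{enumerate}
\item $\de_\La(A,v)=\de_\La(A,v')$ and $F_\La(v)=F_\La(v')$.
\item $\de_\La(A,v')>0$, and $v_i'\in F_\La^{\la_i}(v)$ and $v_i\in F_\La^{\la_i}(v')$ for all $i$.
\item $v_i'\in F_\La^{\la_i}(v)$ for all $i$, and $G(v)$, $G(v')$ have the same Hilbert function.
\end{enumerate}
\end{ThmIntro}

For positive $\La$, equality of flags implies (2), so this contains the theorem of \cite{CJSc}. The conditions can hold although every member of the flag moves (Example~\ref{Ex:move}). For transversal systems the condition on Hilbert functions is automatic. The directrix hypothesis cannot be dropped, even if the flags agree (Example~\ref{Ex:dir}).

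If the linear form is allowed to change as well, we still get an inequality.

\begin{ThmIntro}\label{B}
Let $v,v'$ be Hironaka systems that are both transversal, or that generate the same ideal. Let $\La,\La'$ be linear forms with $v_i\in F^{\la_i}_{\La'}(v')$ for all $i$. Then $\de_\La(A,v)\le\de_{\La'}(A,v')$.
\end{ThmIntro}

Next, the two rings being compared need not be isomorphic.

\begin{ThmIntro}\label{C}
Let $v$ be a Hironaka system of $A$, and let $(B,\fn)$ be a Noetherian local ring.
\begin{enumerate}
\item Let $A\to B$ be flat and local, with $B/\fm B$ geometrically regular over $k$. Let $t=(t_1,\dots,t_e)$ lift a regular system of parameters of $B/\fm B$. If the residue extension is separable, then $(v,t)$ is a Hironaka system and
$$\Delta(B,(v,t))=\Delta(A,v)\times\IR^e_{\ge0}.$$
For any residue extension, if $(v,t)$ is a Hironaka system, then for all $\La$
$$\de_{(\La,0)}(B,(v,t))=\de_\La(A,v),\qquad F_{(\La,0)}(v,t)=F_\La(v)B.$$
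\item Let $\La$ be positive with $\de:=\de_\La(A,v)<\infty$. Suppose that $G(v)$ is defined by equations of degree at most $n$, and let $N$ be an integer with
$$N>n\de/\min\{\la_1,\dots,\la_d,\de\}.$$
Let $v'$ be a regular sequence in $B$ such that $G(v)$, $G(v')$ have the same Hilbert function. If some isomorphism $A/\fm^N\cong B/\fn^N$ sends $v$ to $v'$, then $v'$ is a Hironaka system, $\de_\La(B,v')=\de$, and $\gr_\La(B,v')\cong\gr_\La(A,v)$.
\end{enumerate}
\end{ThmIntro}

The last section of \cite{CJSc} raises the problem of understanding which part of the polyhedron is an invariant of $A$ and some fixed divisors. Let $E$ be an ordered collection of $s\ge0$ principal divisors whose equations form a regular sequence in $\fm$. An \emph{$E$-system} is a system $v$ such that $v_1,\dots,v_s$ are equations of these divisors and $v_{s+1},\dots,v_d$ induce a transversal system of $A/\id{v_1,\dots,v_s}$. It is a Hironaka system. We assume $d>s$, since otherwise there is nothing to choose. We call $E$ \emph{transversal} if its equations are part of a transversal system. For $\Delta\subset\IR^d_{\ge0}$, with $|\x|=\x_1+\dots+\x_d$, put
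$$\Delta^\sharp:=\{\x\in\IR^d_{\ge0}\mid \exists\,\x'\in\Delta:\ |\x|\ge|\x'|\text{ and }\x_i\ge\x'_i\text{ for all }i\le s\}.$$

\begin{ThmIntro}\label{D}
Let $v$ be an $E$-system.
\begin{enumerate}
\item Let $0<\de_\La(A,v)<\infty$. All $E$-systems give the same filtration $F_\La$ if and only if $\la_j=\min\{\la_1,\dots,\la_d,\de_\La(A,v)\}$ for all $j>s$. They then give the same $\de_\La$.
\item If $k$ is infinite, the polyhedra of all $E$-systems have a largest member $\Delta(A,E)$. Thus one $E$-system minimizes all $\de_\La$ simultaneously.
\item If $E$ is transversal, then $\Delta(A,v)^\sharp$ does not depend on $v$. If moreover $k$ is infinite and the ridge of $A$ equals its directrix as a scheme, for example if $\operatorname{char}k=0$, then $\Delta(A,E)=\Delta(A,v)^\sharp$.
\end{enumerate}
\end{ThmIntro}

For $s=0$, part (2) attaches a polyhedron to the singularity alone. Part (3) implies that a function of $\Delta$ is an invariant of all transversal pairs $(A,E)$ exactly when it depends only on $\Delta^\sharp$ (Corollary~\ref{Cor:univ}). In positive characteristic $\Delta(A,E)$ can carry more information than $\Delta^\sharp$, and over a finite field it need not exist (Example~\ref{Ex:two}).

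The proofs use no blowing-ups. We characterize the inequality $\de_\La\ge1$ by an equality of lengths in $A$, and the strict inequality by the splitting of a graded ring. In the comparison arguments, a failure would produce a non-zero translation of the cone $\operatorname{Spec}G(v)$, which the directrix hypothesis forbids.

The theorem of \cite{CJSc} extends results of Cossart \cite{C} over $\mathbb C$. For the first face see also \cite{CS1}, in dimension two, and the work of Benito, Bravo and Encinas \cite{BBE} on hypersurfaces. For $d=2$ and $s=1$, the invariance of $\Delta^\sharp$ corresponds to the results on the left part of the polygon in \cite{CS1} and \cite[section~5]{CJSc}. Base change and localization for hypersurfaces given by a monic polynomial are due to Cossart and Piltant \cite[section~2]{CP}. For plane curves, uniqueness of the filtration and separable base change appear in \cite[section~3]{AQS}. From the theory of the polyhedron we use only Hironaka's Theorem~\ref{Thm:H}.

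Section 1 contains the definitions. The length criterion is proved in section 2, and the uniqueness of the filtration in section 3. Theorems \ref{A} and \ref{B} follow in section 4, Theorem~\ref{C} in section 5, and Theorem~\ref{D} in section 6. Section 7 shows in what sense the statements are sharp. The appendix contains a lemma on the ridge.

\section{Filtrations and the Characteristic Polyhedron}

Generators $x_1,\dots,x_q$ of $\fm$ and weights $\omega\in\IR^q_{\ge0}$ define the \emph{monomial filtration} $F^\al=\id{x^a\mid\omega\cdot a\ge\al}$. The set of values $\omega\cdot a$ has no accumulation point. We put $\gr_FA=\bigoplus_\al F^\al/F^{>\al}$, and capital letters denote classes in the prescribed degrees. We use two facts.
\begin{itemize}
\item[(F1)] Let $\omega$ be positive. If the classes of elements $x'_j\in F^{\omega'_j}$, $\omega_j'>0$, generate the $k$-algebra $\gr_FA$, then $x'$ generates $\fm$ and $(x',\omega')$ defines $F$.
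\item[(F2)] If weights $\omega^\ep\ge\omega$ tend to $\omega$, their filtrations satisfy $\bigcap_\ep F_\ep^\al=F^\al$.
\end{itemize}
Both follow from Krull's intersection theorem. In (F1), the new filtration satisfies $F'^\al\subset F^\al\subset F'^\al+\fm^N$ for all $N$. In (F2), $F^\al_\ep\subset F^\al+\fm^N$ as soon as $\omega^\ep$ is close to $\omega$.

Let $v$ be a regular sequence. A \emph{complement} of $v$ is a system $z=(z_1,\dots,z_r)$ with $\fm=\id{v,z}$. We identify linear forms with their vectors of coefficients. For $w\in\IR^d_{\ge0}$, let $F_w(v,z)$ be the filtration with weight $w_i$ on $v_i$ and weight $1$ on each $z_j$.

A \emph{presentation} is an isomorphism $R/J\cong A$, with $R$ regular local, sending a regular system of parameters $(u,y)$ to $(v,z)$. If $A$ is complete, presentations exist by Cohen's theorem. In mixed characteristic one divides the power series ring in $(u,y)$ over a Cohen ring by a relation expressing that the residue characteristic lies in $\id{v,z}$. Let $\nu_w$ be the monomial valuation of $R$ with weights $(w,1)$. For positive $w$ its graded ring is $k[U,Y]$, and the graded ring of $F_w(v,z)$ is $k[U,Y]/\ini_w(J)$. We write $G(v)=k[Y]/I$.

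We recall the definitions in the form given in \cite[section~1]{CS2}. For $g\in R\setminus\id u$, let $\ini_0g\in k[Y]$ be the initial form of $g$ modulo $\id u$. A system $f=(f_l)$ in $J$ is a \emph{$(u)$-standard basis} if, for some $y$ and some positive $w$, the forms $\Phi_l:=\ini_0f_l$ equal $\ini_wf_l$ and generate $\ini_w(J)$ minimally. It is ordered by the degrees $n_l:=\deg\Phi_l$. Take finite expansions $f_l=\sum c_{lab}u^ay^b$ with unit coefficients. Then $\Delta(f;u;y)$ is the convex hull of the sets $a/(n_l-|b|)+\IR^d_{\ge0}$, taken over all terms with $|b|<n_l$. Thus
\begin{equation}\label{eq:half}
w\cdot\x\ge1\text{ on }\Delta(f;u;y)\quad\Longleftrightarrow\quad\nu_w(f_l)\ge n_l\text{ for all }l.
\end{equation}
The characteristic polyhedron $\Delta(J;u)$ is the intersection of all $\Delta(f;u;y)$.

\begin{Thm}[{\cite[(3.17), (4.8)]{H}}]\label{Thm:H}
If $R$ is complete and $v$ is a Hironaka system, there exist $y$ and a $(u)$-standard basis $f$ with $\Delta(f;u;y)=\Delta(J;u)$.
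\end{Thm}

We call such $f$, and the image $z$ of such $y$, \emph{optimal}. In this situation the polyhedron has finitely many vertices, so $\de_\La$ is continuous in $\La$.

\section{A Length Criterion}

The first lemma is a weighted form of a classical inequality for Hilbert functions; compare \cite{Si} and \cite[Chapter~I, \S6]{G}. We write $\ell$ for length.

\begin{Lem}\label{Lem:length}
Let $F$ be a monomial filtration with positive weights, and let $x_i\in F^{w_i}$ with $w_i>0$, for $1\le i\le d$. Then
$$\ell(A/F^\al)\le\sum_{a\in\IN^d}\ell\big(A/(\id x+F^{\al-w\cdot a})\big).$$
Equality holds for all $\al$ if and only if $X$ is a regular sequence in $\gr_FA$. In that case $x$ is a regular sequence and $\gr_F(A/\id x)=\gr_FA/\id X$.
\end{Lem}

\begin{proof}
For $d=1$, iterate the inequality given by the exact sequence
$$A/F^{\al-w}\xrightarrow{\ x\ }A/F^\al\longrightarrow A/(\id x+F^\al)\longrightarrow0.$$
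Equality for all $\al$ means that the first map is always injective, that is, $X$ is a non-zero-divisor. Then $x$ is a non-zero-divisor and $\id x\cap F^\al=xF^{\al-w}$, which gives the last assertion. For general $d$, apply this to $A$, $A/\id{x_1}$, and so on.
\end{proof}

Put $h_v(\al):=\ell(A/(\id v+\fm^{\lceil\al\rceil}))$ for $\al>0$, and $h_v(\al):=0$ otherwise. Given a complement, choose monomials $Y^b$ forming a basis of $G(v)$. We call their products with arbitrary $U^a$ the \emph{standard monomials}.

\begin{Prop}\label{Prop:adm}
Let $v$ be a regular sequence with complement $z$, and let $w$ be positive. Put $F=F_w(v,z)$ and $\Ga=\gr_FA$. The following are equivalent.
\begin{itemize}
\item[(a)] $\ell(A/F^\al)=\sum_{a\in\IN^d}h_v(\al-w\cdot a)$ for all $\al$.
\item[(b)] $V$ is a regular sequence in $\Ga$.
\item[(c)] The natural surjection $\Ga/\id V\to G(v)$ is bijective.
\end{itemize}
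If they hold, the standard monomials form a basis of $\Ga$.

In a presentation, the $(u)$-standard bases are the systems in $J$ whose forms $\ini_0f_l$ generate $I$ minimally, and {\rm(a)--(c)} are equivalent to
\begin{itemize}
\item[(d)] there is a $(u)$-standard basis $f$ with $\nu_w(f_l)\ge n_l$ for all $l$.
\end{itemize}
For such $f$, the forms $H_l:=\ini_wf_l$ generate $\ini_w(J)$.
\end{Prop}

\begin{proof}
As $F$ induces the $\fm$-adic filtration on $A/\id v$, Lemma~\ref{Lem:length} gives (a)$\Leftrightarrow$(b)$\Rightarrow$(c).

Assume (c). The standard monomials span $\Ga$ by the graded Nakayama lemma. To show that they are independent, we may assume $A$ complete. Every element of $F^{>\al}$ is then a convergent sum of standard monomials of weight $>\al$ with unit coefficients. A relation in degree $\al$ would therefore give a non-empty convergent sum $\sum c_{ab}v^az^b=0$ of distinct standard monomials with unit coefficients. Take an exponent $a$ in this sum with $|a|$ minimal. Since $\gr_{\id v}A$ is a polynomial ring over $A/\id v$, we get $\sum_bc_{ab}z^b\in\id v$. The terms of lowest degree contradict the independence of the $Y^b$ in $G(v)$. So we have a basis, and counting gives (a).

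Condition (c) says that setting $U=0$ maps $\ini_w(J)$ onto $I$. Equivalently, there are $f_l\in J$ with $\nu_w(f_l)\ge n_l$ whose forms $\ini_0f_l$ generate $I$ minimally. For such $f$, the standard monomials span $k[U,Y]/\id H$ and are independent in its quotient $\Ga$. Hence $\id H=\ini_w(J)$.

If the $\ini_0f_l$ generate $I$ minimally, this applies with large $w$, for which $\ini_wf_l=\ini_0f_l$. So $f$ is a $(u)$-standard basis. Conversely, (b) holds for the $y$ and $w$ in the definition of a $(u)$-standard basis. Then (c) shows that the $\ini_0f_l$ generate $I$ minimally.
\end{proof}

\begin{Def}
For positive $w$, a complement is \emph{$w$-admissible} if (a)--(c) hold. For $w\ge0$, it is $w$-admissible if it is $w'$-admissible for all positive $w'\ge w$.
\end{Def}

The two definitions agree by (d). More precisely, let $w'\ge w$ be positive, let $z$ be $w$-admissible, and put $S=\{i\mid w_i'>w_i\}$. Then $\ini_{w'}f_l$ arises from $\ini_wf_l$ by setting $U_i=0$ for $i\in S$. Hence the graded ring for $w'$ is a polynomial ring
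\begin{equation}\label{eq:raise}
\Ga_{w'}=(\Ga_w/\id{V_S})[V_S].
\end{equation}
If $S=\{1,\dots,d\}$, this is $G(v)[V]$.

\begin{Cor}\label{Cor:intr}
In every presentation, $\Delta(J;u)$ equals
$$\Delta(A,v):=\{\x\in\IR^d_{\ge0}\mid w\cdot\x\ge1\text{ for all positive $w$ with a $w$-admissible complement}\}.$$
This set does not change under completion. If $v$ is a Hironaka system and $w$ is positive, a $w$-admissible complement exists if and only if $\de_w(A,v)\ge1$. An optimal complement is $w$-admissible for all $w\ge0$ with $\de_w(A,v)\ge1$.
\end{Cor}

\begin{proof}
By (c) and (F1), the filtration of an admissible complement is also defined by any elements of $F^1$ that lift a basis of $G(v)_1$. If we start in $\widehat A$, these can be chosen in $A$. Their lifts to $R$, together with suitable elements of $J$, extend $u$ to a regular system of parameters. Each $\Delta(f;u;y)$ is cut out of $\IR^d_{\ge0}$ by inequalities $w\cdot\x\ge1$ with $w$ positive. Now use \eqref{eq:half}, (d) and Theorem~\ref{Thm:H}.
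\end{proof}

From now on $A$ is complete. Statements on positive weights apply to other local rings through their completions.

\section{The Filtration of a Face}

\begin{Prop}\label{Prop:rigid}
Let $v,v'$ be Hironaka systems with complements $z,z'$, admissible for positive weights $w,w'$. Put $F=F_w(v,z)$ and $F'=F_{w'}(v',z')$, and let $f$ be as in {\rm(d)} for $(v,z,w)$. Assume one of the following:
\begin{itemize}
\item[(i)] $\id v=\id{v'}$;
\item[(ii)] $|\x|>1$ on $\Delta(f;u;y)$, and sending $Y_j$ to the class of $z_j$ in $G(v')_1$ defines an isomorphism $k[Y]/I\to G(v')$.
\end{itemize}
If $v_i\in F'^{w_i}$ for all $i$, then $F^\al\subset F'^\al$ for all $\al$.
\end{Prop}

\begin{proof}
We must show that all $z_j$ lie in $F'^1$. Suppose not, and let $\theta\in(0,1)$ be maximal such that they all lie in $F'^\theta$. Let $F''$ be the filtration with weights $w'$ on $v'$ and $\theta$ on $z'$. By \eqref{eq:raise} and rescaling, its graded ring is $G(v')[V']$. We have $F''^\theta=F'^\theta$ and $F'^{>\theta}=\id{z'}+F''^{>\theta}$. So the class of $z_j$ in degree $\theta$ is $L_j+P_j$, where $L_j$ is its class in $G(v')_1$, and where the $P_j\in k[V']$ are not all zero.

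A monomial $v'^az'^b$ with $w'\cdot a+|b|\ge w_i$ satisfies $w'\cdot a+\theta|b|\ge\theta w_i$, with equality only if $a=0$ and $|b|=w_i$. Hence $v_i\in F''^{\theta w_i}$, and its class $Q_i$ is a form of degree $w_i$ in $G(v')$. In particular, $Q_i=0$ if $w_i<1$ or if $v_i\in\id{v'}$.

The part of degree $\theta n_l$ of the relation $f_l=0$ reads $H_l(Q,L+P)=0$. Every monomial $U^aY^b$ of $H_l$ with $a\ne0$ contributes zero. In case (i) this is clear. In case (ii) we have $|a|>n_l-|b|=w\cdot a$, so the monomial involves some $U_i$ with $w_i<1$.

Thus $\Phi_l(L+P)=0$ for all $l$. In both cases $Y\mapsto L$ identifies $k[Y]/I$ with $G(v')$, so $P$ is a point of the ridge of $G(v)$ with values in $k[V']$. Lemma~\ref{Lem:ridge} gives $P=0$, a contradiction.
\end{proof}

\begin{Cor}\label{Cor:unique}
For a Hironaka system $v$ and $w\ge0$, all $w$-admissible complements define the same filtration $F_w(v,z)$.
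\end{Cor}

\begin{proof}
Use case (i) for positive $w$, and then (F2).
\end{proof}

For finite $c$ with $0<c\le\de_\La(A,v)$, let $F_{\La,c}(v)$ be the filtration with weights $\La$ on $v$ and $c$ on a $\La/c$-admissible complement. It is well defined and increases with $c$. It equals $F_\La(v)$ for $c=\de_\La(A,v)$. If $\de_\La(A,v)=\infty$, then $F^\al_\La(v)=F^\al_{\La,c}(v)$ for $c\ge\al$. If $\de_\La(A,v)=0$, then $F_\La(v)$ is generated by monomials in $v$. So $F_\La(v)$ never depends on the optimal complement.

The next lemma is an intrinsic form of Hironaka's notion of solvability. We say that $\Ga$ \emph{splits} if $\Ga\to G(v)$ has a section as a map of graded algebras.

\begin{Lem}\label{Lem:split}
Let $v$ be a Hironaka system, and let $w$ be positive with $\de_w(A,v)\ge1$. Let $\Ga=k[U,Y]/\id H$ be the graded ring of a $w$-admissible complement.
\begin{enumerate}
\item The sections are the maps $Y\mapsto Y+P$, where $P\in k[U]^r$ is homogeneous of weight $1$ and $\id{\Phi(Y+P)}=\id H$. One inclusion between these ideals suffices.
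\item If $K/k$ is separable, then $\Ga\otimes K\to G(v)\otimes K$ has at most one section, and any section is defined over $k$.
\item $\Ga$ splits if and only if $\de_w(A,v)>1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) In degree $1$, the kernel of $\Ga\to G(v)$ is spanned by monomials in $V$. The two ideals have the same Hilbert function, by Proposition~\ref{Prop:adm}.

(2) The argument for (1) works over $K$, so a section $\rho$ identifies $\Ga\otimes K$ with $(G(v)\otimes K)[V]$. Over a $K$-algebra $C$, any other section is then given by a point of the ridge with values in $C[V]$. This point is zero for $C=K$ and for $C=K\otimes_kK$, by Lemma~\ref{Lem:ridge}. The first case gives uniqueness. The second gives $\rho\otimes1=1\otimes\rho$, so the matrix entries of $\rho$ lie in $k$.

(3) If $\de_w(A,v)>1$, compute $\Ga$ with optimal $z$ and $f$; then $H_l=\Phi_l$. Conversely, given a section, lift the images of the $Y_j$ to $F^1$. By (F1) we obtain a complement defining the same filtration. In a presentation for it, there are $f_l\in J$ with $\ini_wf_l=\Phi_l$. They form a $(u)$-standard basis, and $w\cdot\x>1$ at every vertex of $\Delta(f;u;y)$.
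\end{proof}

\begin{Obs}\label{Obs:trans}
Let $G^\circ\subset\gr_\fm A$ be the subalgebra generated by the linear forms that vanish on the directrix. Its own directrix is zero. If $v$ is transversal, then $\gr_\fm A=G^\circ[V]$. By Lemma~\ref{Lem:length}, $v$ is a Hironaka system and $G^\circ\to G(v)$ is an isomorphism.

Apply Lemma~\ref{Lem:split} with $w=(1,\dots,1)$. By (3), $|\x|>1$ on $\Delta(A,v)$. So for optimal $z$ the map $Y\mapsto Z$ is a section, and by (2) the $Z_j$ generate $G^\circ$. Hence hypothesis (ii) of Proposition~\ref{Prop:rigid} holds for any two transversal systems, if $z$ and $f$ are optimal.
\end{Obs}

\section{Change of Parameters and Proof of Theorems A and B}

\begin{Prop}\label{Prop:transfer}
Let $v,v'$ be Hironaka systems of length $d$. Let $w$ be positive, let $z$ be a $w$-admissible complement of $v$, and put $F=F_w(v,z)$. Suppose that $v_i'\in F^{w_i}$ for all $i$. Then $h_v\le h_{v'}$ in the lexicographic order. If $h_v=h_{v'}$, then $F=F_w(v',z')$ for some $w$-admissible complement $z'$ of $v'$.
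\end{Prop}

\begin{proof}
Put $\wt w_i=\max\{w_i,1\}$ and $\wt F=F_{\wt w}(v,z)$. Then $\wt F^1=\fm$, so $v_i'\in\wt F^{\wt w_i}$, and $\wt F^\al\supset\fm^{\lceil\al\rceil}$ for $\al>0$. By Proposition~\ref{Prop:adm} and Lemma~\ref{Lem:length},
\begin{equation}\label{eq:chain}
\begin{split}
\sum_ah_v(\al-\wt w\cdot a)=\ell(A/\wt F^\al)
&\le\sum_a\ell\big(A/(\id{v'}+\wt F^{\al-\wt w\cdot a})\big)\\
&\le\sum_ah_{v'}(\al-\wt w\cdot a).
\end{split}
\end{equation}
If $\al$ is the least integer at which $h_v$ and $h_{v'}$ differ, the terms with $a\neq0$ at the two ends agree. This proves the first assertion.

Assume $h_v=h_{v'}$. Let $\Ga,\wt\Ga$ be the graded rings of $F,\wt F$, and mark classes in $\wt\Ga$ by a tilde. Both inequalities in \eqref{eq:chain} are equalities. By the second, $\wt F$ induces the $\fm$-adic filtration on $A/\id{v'}$. By the first and Lemma~\ref{Lem:length}, $\wt\Ga/\id{\wt V'}=G(v')$.

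Put $S=\{i\mid w_i<1\}$ and $\Ga_0=\Ga/\id{V_S}$. Then $\wt\Ga=\Ga_0[\wt V_S]$ by \eqref{eq:raise}. Write each $v_i'$ as a combination of monomials in $(v,z)$ of $w$-weight at least $w_i$. If $i\notin S$, the monomials involving $v_S$ have $\wt w$-weight greater than $w_i$. So $\wt V_i'$ is the image of $V_i'$ in $\Ga_0$. If $i\in S$, then
$$\wt V_i'=\sum_{j\in S}m_{ij}\wt V_j+g_i,\qquad g_i\in\Ga_0,$$
where $m_{ij}\in k$ is the residue of the coefficient of the monomial $v_j$. With $G_0=\Ga_0/\id{V_i'\mid i\notin S}$ we obtain
$$G(v')=G_0[\wt V_S]/\id{\wt V'_S}.$$

The matrix $m$ is invertible. Indeed, if $m\xi=0$, the translation $\wt V_S\mapsto\wt V_S+\xi$ over $G_0$ fixes $\wt V'_S$, so it induces a translation of $G(v')$. The directrix of $G(v')$ is zero, hence $\xi=0$. It follows that $G(v')\cong G_0$.

Since $m_{ij}=0$ for $w_j<w_i$, the diagonal blocks of $m$ belonging to equal weights are invertible as well. For $i\in S$ we have in $\Ga$
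$$V_i'=\sum_{w_j=w_i}m_{ij}V_j+(\text{a polynomial in the $V_j$ with }w_j<w_i).$$
Induction on the weight gives $\id{V'_S}=\id{V_S}$. Thus $\Ga/\id{V'}=G_0\cong G(v')$ is generated in degree $1$. Lift generators to elements $z'_j\in F^1$. Then $F=F_w(v',z')$ by (F1), and condition (a) for $(v',z')$ follows from $h_v=h_{v'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Write $\de=\de_\La(A,v)$ and $\de'=\de_\La(A,v')$. We first prove the following.
\begin{itemize}
\item[$(*)$] Let $0<c\le\de$ be finite, and let $v_i'\in F^{\la_i}_{\La,c}(v)$ for all $i$. Then $h_v\le h_{v'}$ lexicographically. If $h_v=h_{v'}$, then $c\le\de'$ and $F_{\La,c}(v)=F_{\La,c}(v')$.
\end{itemize}
Let $z,z'$ be optimal, and put $w_i^\ep=\max\{\la_i/c,\ep\}$ for $0<\ep\le1$. The filtration $F_{w^\ep}(v,z)$ contains $F_{\La/c}(v,z)$, and its term of index $\ep$ is $\fm$. So Proposition~\ref{Prop:transfer} applies to $w^\ep$ and gives the inequality. If $h_v=h_{v'}$, it gives $\de_{w^\ep}(A,v')\ge1$ and, by Corollary~\ref{Cor:unique}, $F_{w^\ep}(v,z)=F_{w^\ep}(v',z')$. Letting $\ep\to0$ and using (F2), we obtain $(*)$.

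The implication (1)$\Rightarrow$(2) is clear. For (2)$\Rightarrow$(3), apply $(*)$ in both directions, with $c=\de$ and $c=\de'$. An infinite value is to be replaced by any large finite one.

Assume (3). If $\de=\infty$, then $(*)$ for all large $c$ gives (1). Otherwise $(*)$ gives $\de\le\de'$ and $F_\La(v)=F_{\La,\de}(v')$. Suppose that $\de<c\le\de'$ for some finite $c$. Then $v_i\in F^{\la_i}_{\La,\de}(v')\subset F^{\la_i}_{\La,c}(v')$. Now $(*)$ with $v,v'$ exchanged gives $c\le\de$, a contradiction. So $\de=\de'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
First let $\La,\La'$ be positive, and suppose $c:=\de_{\La'}(A,v')<\de_\La(A,v)$. Apply Proposition~\ref{Prop:rigid} to optimal data and the weights $\La/c$, $\La'/c$, using Observation~\ref{Obs:trans} in the transversal case. The identity of $A$ then induces a map of graded rings $\Ga\to\Ga'$. Here $\Ga=G(v)[V]$, and the composite $G(v)\to\Ga'\to G(v')$ is an isomorphism. So $\Ga'$ splits, contrary to Lemma~\ref{Lem:split}(3).

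In general, replace every coefficient of $\La$ and $\La'$ by its maximum with $\ep>0$. This enlarges $F_{\La'}(v')$, and its term of index $\ep$ now contains $v$. The latter is clear if $\id v=\id{v'}$, and in the transversal case it follows from $|\x|>1$ on $\Delta(A,v')$. So the positive case applies. Let $\ep\to0$.
\end{proof}

\section{Change of Rings and Proof of Theorem C}

We begin with localization. The case of equality will be needed in section 6.

\begin{Lem}\label{Lem:loc}
Let $(v,t)$ be a Hironaka system of a complete local ring $B$. Suppose that a complement $z$ is $(w,0)$-admissible for some positive $w$. Then $\fq=\id{v,z}$ is prime. If $v$ is a Hironaka system of $B_\fq$ whose function $h_v$ equals $h_{(v,t)}$, then
$$\de_{(\La,0)}(B,(v,t))\le\de_\La(B_\fq,v)$$
for all positive $\La$, with equality if $t$ is a single element.
\end{Lem}

\begin{proof}
The ideal $\fq$ is the term $F^{>0}$ of the filtration for $(w,0)$. By Corollary~\ref{Cor:unique} we may therefore assume $z$ optimal. Take a presentation with parameters $(u,t,y)$ and an optimal $f$. The $f_l$ generate $J$, since their initial forms generate an initial ideal. They lie in $\id{u,y}$ by \eqref{eq:half}. So $O:=B/\fq=R/\id{u,y}$ is regular, with parameters $t$. Let $K$ be its fraction field.

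Let $w$ be any positive weight with $\de_{(w,0)}(B,(v,t))\ge1$. Then $f_l$ is an $R$-combination of monomials $u^ay^b$ with $w\cdot a+|b|\ge n_l$. The terms of weight $n_l$ define $H_l\in O[U,Y]$, and $\Psi_l:=H_l(0,Y)$ reduces to $\Phi_l$ modulo $t$. By Nakayama's lemma, the standard monomials in $Y$, respectively in $(U,Y)$, span the $O$-modules
$$M_0=O[Y]/\id\Psi,\qquad M_1=O[U,Y]/\id H.$$
Let $\Ga$ be the graded ring of $F_w(v,z)$ on $B_\fq$. There are surjections
$$M_0\otimes K\longrightarrow\Ga/\id V\longrightarrow\gr(B_\fq/\id v).$$
They are bijective by the hypothesis on $h_v$. Hence $M_0$ is free and $z$ is $w$-admissible in $B_\fq$. This proves the inequality. By Proposition~\ref{Prop:adm}, $M_1$ is free too, and $M_1\otimes K=\Ga$.

Now let $t$ be a single element, and suppose that $\de_{(w,0)}(B,(v,t))=1<\de_w(B_\fq,v)$. By Lemma~\ref{Lem:split} there is $P\in K[U]^r$ of weight $1$ with $\id{\Psi(Y+P)}=\id H$ over $K$. We claim that $P$ has coefficients in $O$. If not, write $P=t^{-j}P^*$ with $j>0$ and $P^*\in O[U]^r$ non-zero modulo $t$. The ideal $\id\Psi$ is homogeneous in $Y$, so over $K$ it contains
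$$t^{jn_l}H_l\big(U,t^{-j}(Y-P^*)\big)\in\Psi_l(Y-P^*)+tO[U,Y].$$
As $M_0$ is free, it contains this element over $O$. Modulo $t$, we find that $-P^*$ is a non-zero point of the ridge of $G(v,t)$. This contradicts Lemma~\ref{Lem:ridge} and proves the claim.

As $M_1$ is free, $\Psi_l(Y+P)=\sum_ig_{li}H_i$ with weighted homogeneous $g_{li}\in O[U,Y]$. Lift all coefficients to $R$, and put
$$y^*=y+P(u),\qquad f_l^*=\sum_ig_{li}(u,y)f_i\in J.$$
Then $f^*_l-\Psi_l(y^*)$ is an $R$-combination of monomials $u^ay^{*b}$ with $w\cdot a+|b|>n_l$. So $f^*$ is a $(u,t)$-standard basis satisfying \eqref{eq:half} for $y^*$ and $((1-\ep)w,0)$, with $\ep>0$ small. This contradicts $\de_{(w,0)}(B,(v,t))=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) Let $k'=B/\fn$. By \cite[\S22]{M}, $t$ is a regular sequence and $B/\id t$ is flat over $A$. So $(v,t)$ is a regular sequence and $G(v,t)=G(v)\otimes k'$.

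Let $z$ be optimal for $v$, and let $(w,w')$ be positive with $\de_w(A,v)\ge1$. Let $\Ga,\Ga_B$ be the graded rings defined by $z$ and these weights on $A$ and $B$. There is a surjection $\Ga\otimes k'[T]\to\Ga_B$. The induced surjections
$$G(v)\otimes k'\longrightarrow\Ga_B/\id{V,T}\longrightarrow G(v,t)$$
have bijective composite. So $z$ is $(w,w')$-admissible in $B$, and comparing standard monomials gives $\Ga_B=\Ga\otimes k'[T]$.

Suppose that $k'/k$ is separable. Then $(v,t)$ is a Hironaka system by Lemma~\ref{Lem:ridge}. If $\Ga_B$ splits, then setting $T=0$ splits $\Ga\otimes k'$, so $\Ga$ splits by Lemma~\ref{Lem:split}(2). Hence $\de_w(A,v)=1$ implies $\de_{(w,w')}(B,(v,t))=1$. Together with the previous paragraph, this proves the product formula.

Now assume only that $(v,t)$ is a Hironaka system. We have seen that $z$ is $(w,0)$-admissible whenever $w\ge0$ and $\de_w(A,v)\ge1$. Put $\fq=\id{v,z}=\fm B$. The residue field of $B_\fq$ is separable over $k$, since the fibre is geometrically regular. The separable case for $A\to B_\fq$ and Lemma~\ref{Lem:loc} give, for positive $\La$,
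$$\de_\La(A,v)\le\de_{(\La,0)}(B,(v,t))\le\de_\La(B_\fq,v)=\de_\La(A,v).$$
Equality for all $\La$ follows by continuity. Both filtrations can be computed with $z$, which gives the last assertion.

(2) As $\de<\infty$, we have $G(v)\ne k$, and hence $N>n\ge2$. Put $w=\La/\de$. Let $z$ be a $w$-admissible complement, and transport it modulo $\fm^N$ to a complement $z'$ of $v'$. For the corresponding filtrations we have $\fm^N\subset F^{>n}$ and $\fn^N\subset F'^{>n}$. So their graded rings $\Ga,\Ga'$ have the same relations in degrees at most $n$.

By Proposition~\ref{Prop:adm}, these relations generate all relations of $\Ga$. We get surjections $\Ga\to\Ga'$ and $G(v)\to\Ga'/\id{V'}\to G(v')$. The last two are bijective, because the Hilbert functions agree. So $v'$ is a Hironaka system, $z'$ is $w$-admissible, and $\Ga\cong\Ga'$ by (a). This isomorphism sends $V$ to $V'$. Hence $\Ga'$ does not split, and $\de_w(B,v')=1$.
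\end{proof}

\section{Boundaries and Proof of Theorem D}

Put $A_E=A/\id{v_1,\dots,v_s}$. By Observation~\ref{Obs:trans} for $A_E$, all $E$-systems are Hironaka systems of the same length, and their rings $G(v)$ are isomorphic to one ring $G$. Let $n$ bound the degrees of its equations. If $E$ is transversal, then $\gr A_E=G^\circ[V_{s+1},\dots,V_d]$, so all $E$-systems are transversal.

\begin{proof}[Proof of Theorem \ref{D}(1)]
Put $\de=\de_\La(A,v)$ and $\mu=\min\{\la_1,\dots,\la_d,\de\}$. Clearly $\fm\subset F_\La^\mu(v)$. If $\la_j=\mu$ for all $j>s$, condition (3) of Theorem~\ref{A} therefore holds for every $E$-system $v'$.

For the converse, we first note that $\fm\not\subset F_\La^{>\mu}(v)$. Indeed, $\fm\not\subset F_\La^{>\de}(v)$ because $G(v)_1\ne0$. Also $v_i\notin F_\La^{>\la_i}(v)$, by condition (b) for positive weights decreasing to $\La/\de$.

If all $E$-systems give the same filtration, then $F_\La^{\la_j}(v)$ contains the $j$-th member of each of them. For $j>s$, these members are all elements of $\fm$ whose class does not vanish on the directrix of $A_E$. They generate $\fm$, so $\la_j=\mu$.
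\end{proof}

For (2) we join two $E$-systems by a pencil. Let $A\to A'$ be flat and local, with maximal ideal $\fm A'$ and separable residue extension. By Lemma~\ref{Lem:ridge}, the directrix of $A_E$ commutes with this extension. So a system in $A'$ starting with $v_1,\dots,v_s$ is an $E$-system exactly when the determinant of its last $d-s$ members on that directrix is non-zero. We write $A(\si)=A[\si]_{\fm A[\si]}$.

\begin{Lem}\label{Lem:spec}
Let $v(\si)$ be a system in $\fm A[\si]$ whose first $s$ members are constant, such that $v(0)$ is an $E$-system. Then $\de_\La(A(\si),v(\si))\le\de_\La(A,v(0))$ for all positive $\La$.
\end{Lem}

\begin{proof}
Let $z$ be a complement of $v(0)$. In $A_E$ it is admissible for the weight $(1,\dots,1)$. Lifting a standard basis as in (d), we see that in $A$ it is admissible for $w=(N,\dots,N,1,\dots,1)$, with $s$ entries equal to a large $N$.

Put $B=A[[\si]]$. By the proof of Theorem~\ref{C}(1), $z$ is $(w,\ep)$-admissible for $(v(0),\si)$, for all $\ep>0$. Nakayama's lemma gives $\id{v(\si),z}=\fm B=:\fq$. So $(v(\si),\si)$ and $(v(0),\si)$, together with $z$, define the same filtration for these weights. They also generate the same ideal. Hence $z$ is $(w,0)$-admissible for the Hironaka system $(v(\si),\si)$.

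The field $k((\si))$ is separable over $k$, so $v(\si)$ is an $E$-system of $B_\fq$, and Lemma~\ref{Lem:loc} applies. We obtain
$$\de_\La(A(\si),v(\si))\le\de_\La(B_\fq,v(\si))=\de_{(\La,0)}(B,(v(\si),\si))\le\de_\La(A,v(0)).$$
The first inequality holds since $A(\si)\to B_\fq$ preserves the lengths in (a). The last follows by reducing an optimal standard basis modulo $\si$.
\end{proof}

In characteristic $p$, a face may split at every rational point of a pencil but not at the generic point, as $Y^p+\si U^p$ over a perfect field shows. We avoid this by specializing the parameter to $p^i$-th powers, with $i$ tending to infinity.

\begin{Prop}\label{Prop:directed}
Let $k$ be infinite. For any two $E$-systems $v,v'$ there is an $E$-system whose polyhedron contains $\Delta(A,v)$ and $\Delta(A,v')$.
\end{Prop}

\begin{proof}
Unit factors do not affect the polyhedron, so assume $v_i=v'_i$ for $i\le s$. Put $v(\tau)=(1-\tau)v+\tau v'$. Its determinant on the directrix is a non-zero polynomial in $\tau$. Let $p$ be the characteristic exponent of $k$. Choose $a_i\in A$, for $i\in\IN$, such that the $c_i:=a_i^{p^i}$ have pairwise distinct residues and all $v(c_i)$ are $E$-systems.

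Fix a non-principal ultrafilter on $\IN$. Let $A^*$ be the $\fm$-adic completion of the ultrapower of $A$; see \cite{Sn} for this construction. Then $A^*/\fm^NA^*$ is the ultrapower of $A/\fm^N$, and the residue field $k^*$ is the ultrapower of $k$. Let $\tau_j\in A^*$ be the class of $(a_i^{p^{i-j}})_{i\ge j}$. We have $\tau_{j+1}^p=\tau_j$, and the residues of the $\tau_j$ are transcendental over $k$. Let $A'$ be the completion of the direct limit of the rings $A(\tau_j)$, and let $k'$ be its residue field.

The rings $A'$ and $A^*$ are Noetherian, being complete with finitely generated maximal ideal. Each ring in the chain
$$A\longrightarrow A(\tau_j)\longrightarrow A'\longrightarrow A^*$$
has maximal ideal generated by $\fm$, and its graded ring arises from $\gr_\fm A$ by extension of scalars. So the maps are flat, by the local criterion, and they preserve lengths. The fields $k'$ and $k^*$ are separable over $k$. Moreover, $k^*$ is separable over $k'$. Indeed, for $p>1$, a $p$-basis of $k$ generates $k'$ over $k'^p$, and it remains $p$-independent in $k^*$ by \L o\'s's theorem.

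Put $\Delta^*=\Delta(A^*,v(\tau_0))$. By Theorem~\ref{C}(1), $\Delta^*=\Delta(A',v(\tau_0))$. Let $w$ be positive with $w\cdot\x\ge1$ on $\Delta^*$. A $w$-admissible complement in $A'$ can be approximated in some $A(\tau_j)$ without changing its filtration. It is then admissible in $A(\tau_j)$, by (a). Lemma~\ref{Lem:spec}, with $\si=\tau_j$ and with $\si=\tau_j-1$, gives $\de_w(A,v)\ge1$ and $\de_w(A,v')\ge1$. So $\Delta^*$ contains both given polyhedra.

It remains to show that $\Delta^*\subset\Delta(A,v(c_i))$ for almost all $i$. Fix a positive $w$. By (c), an $E$-system has $\de_w\ge1$ exactly when it has a complement of length $\dim G_1$ for which $\Ga/\id V$ and $G$ have the same dimension in each degree $j\le n$. These dimensions are differences of colengths of finitely many ideals generated by monomials, all containing a fixed $\fm^N$. Thus the condition is a first-order property of the system in $A/\fm^N$. By \L o\'s's theorem and scaling, $\de_w(A^*,v(\tau_0))$ is the limit of $\de_w(A,v(c_i))$ along the ultrafilter.

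Let $\x$ be a vertex of $\Delta^*$. Choose a positive $w$ whose coordinates are linearly independent over $\mathbb Q$ and whose minimum on $\Delta^*$ is attained at $\x$. The vertices of all our polyhedra lie in $\frac1{n!}\IN^d$. On this set $w$ is injective and has finitely many values below any bound. So for almost all $i$ we have $\de_w(A,v(c_i))=w\cdot\x$, and $\x$ is a vertex of $\Delta(A,v(c_i))$. Since $\Delta^*$ has finitely many vertices, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(2)]
The polyhedra of $E$-systems have their vertices in $\frac1{n!}\IN^d$. By Dickson's lemma they satisfy the ascending chain condition. A maximal one contains all the others, by Proposition~\ref{Prop:directed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(3)]
Put $\Delta=\Delta(A,v)$ and $\pi(\x)=(\x_1,\dots,\x_s,|\x|)$. Then $\Delta^\sharp$ is the preimage in $\IR^d_{\ge0}$ of $\pi(\Delta)+\IR^{s+1}_{\ge0}$. So it is cut out by the inequalities $\La(\x)\ge\de_\La(A,v)$, where $\la_j=\min_i\la_i$ for all $j>s$. For such $\La$, every $E$-system $v'$ has $\de_\La(A,v')\ge\min_i\la_i$, so $\fm\subset F_\La^{\la_j}(v')$ for $j>s$. Theorem~\ref{B}, applied in both directions, shows that $\de_\La$ does not depend on the $E$-system. Hence neither does $\Delta^\sharp$.

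Now assume that $k$ is infinite and that the ridge equals the directrix, so that the ridge of $G$ is the reduced origin. We have $\Delta(A,E)\subset\Delta^\sharp$, and we may assume $\Delta\ne\varnothing$. Let $\La$ be positive, with least coefficient $\la_{i_0}$. Define $\La^\flat\le\La$ by replacing $\la_j$ with $\la_{i_0}$ for all $j>s$, and put $c=\de_{\La^\flat}(A,v)$. Then $\La\ge c$ on $\Delta^\sharp$. So it suffices to find an $E$-system $v'$ with $\de_\La(A,v')=c$.

Let $\Ga=k[U,Y]/\id H$ be the graded ring for the weight $\La^\flat/c$. Consider the linear map
$$\partial:k^r\longrightarrow\bigoplus_lG_{n_l-1},\qquad\xi\longmapsto\Big(\sum_j\xi_j\,\partial\Phi_l/\partial Y_j\Big)_l.$$
Its kernel is the tangent space of the ridge, so it has a left inverse $\rho$. Let $H'_l$ be the part of $H_l$ of degree $n_l-1$ in $Y$. Then $P:=\rho(H')\in k[U]^r$ has weight $1$. Since $\Ga$ does not split, some $Q=H_l(U,Y-P)$ is non-zero in $G[U]$.

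Put $S=\{j>s\mid\la_j>\la_{i_0}\}$. As $k$ is infinite, there are $b_j\in A$ such that $Q$ stays non-zero under the substitution $U_j=\bar b_jU_{i_0}$, $j\in S$. Put $v'_j=v_j-b_jv_{i_0}$ for $j\in S$, and keep the other members. This $E$-system defines the same filtration for $\La^\flat/c$. By \eqref{eq:raise}, its graded ring for $\La/c$ is $(\Ga/\id{V_S'})[V_S']$.

Suppose that this ring splits. By Lemma~\ref{Lem:split}(1), there is $P'$ with $H_l(U,Y-P')=0$ in $G[U]/\id{U_j-\bar b_jU_{i_0}\mid j\in S}$ for all $l$. The parts of degree $n_l-1$ in $Y$ give $\partial P'=H'$, so $P'=P$ after the substitution. Then $Q$ vanishes under the substitution, a contradiction. Hence $\de_\La(A,v')=c$.
\end{proof}

\section{Corollaries and Examples}

\begin{Cor}\label{Cor:univ}
Fix $s<d$ and an infinite field $k$. Let $\iota$ be a function on the rational polyhedra $\Delta=\Delta+\IR^d_{\ge0}\subset\IR^d_{\ge0}$ on which $|\x|>1$. The following are equivalent.
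\begin{enumerate}
\item For every $A$ with residue field $k$ and directrix of dimension $d$, and every transversal $E$ with $s$ members, $\iota(\Delta(A,v))$ is independent of the $E$-system $v$.
\item $\iota(\Delta)=\iota(\Delta^\sharp)$ for all $\Delta$.
\end{enumerate}
\end{Cor}

\begin{proof}
Theorem~\ref{D}(3) gives (2)$\Rightarrow$(1). For the converse we realize a given $\Delta\neq\varnothing$ by equations of the type used in \cite[Construction~4.1]{Sb}. Let $\x^{(l)}$ be its vertices, and choose $n\ge2$ with all $n\x^{(l)}$ integral. Put
$$f_l=y_{l1}\cdots y_{ln}-u^{n\x^{(l)}},\qquad A=k[[u,y]]/\id f.$$
The initial forms $\Phi_l=Y_{l1}\cdots Y_{ln}$ are a regular sequence, so $\gr_\fm A=(k[Y]/\id\Phi)[U]$. The part of $\Phi_l(Y+P)$ of degree $n-1$ in $Y$ vanishes only if $P_{l1}=\dots=P_{ln}=0$. So the ridge equals the directrix, and $u$ is transversal. For the same reason, the graded ring does not split for any positive $w$ with minimum $1$ on $\Delta$. Hence $\Delta(A,u)=\Delta$. Let $E$ be defined by $u_1,\dots,u_s$. By Theorem~\ref{D}, another $E$-system has polyhedron $\Delta^\sharp$.
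\end{proof}

\begin{Ex}\label{Ex:move}
Let $A=k[[u_1,u_2,y]]/\id{y^2+u_1^7+u_2^3}$ and $\La=(6,14)$. No monomial in $u$ has weight $21$, so $\de_\La(A,u)=21$ by Lemma~\ref{Lem:split}. Theorem~\ref{A} applies to the transversal system $(u_1+y,\ u_2+u_1^3+y)$, although both members of the flag move.

The Hilbert function cannot be omitted from Theorem~\ref{A}(3). In $k[[x]]$, with $\La=(1)$, the systems $v=x^2$ and $v'=x^3$ satisfy $v'\in F^1_\La(v)$, but their numbers $\de_\La$ are $1/2$ and $1/3$.
\end{Ex}

\begin{Ex}\label{Ex:dir}
Without the directrix hypothesis, equal flags need not give equal $\de_\La$. Let $\operatorname{char}k\ne2$, and let $J\subset k[[u_1,u_2,y_1,y_2]]$ be generated by
$$f=y_1^2-u_1^4-y_2(u_2-u_1)(u_1^2+u_2^2).$$
On $\Delta(f;u;y)$ we have $3\x_1+2\x_2\ge6$. The substitution $y_2=y_2'+u_1+u_2$ replaces the term $u_1^4$ by $u_2^4$ and gives $2\x_1+3\x_2\ge6$. So $|\x|\ge12/5$ on $\Delta(J;u)$.

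For $\La=(1,1)$, the system $u'=(u_1,u_2-u_1)$ has the same flag. Take any complement of $u'$ and a positive $w$ with $\nu_w(f)\ge2$. Modulo $u_2'$ we have $f=(y_1-u_1^2)(y_1+u_1^2)$. Each factor has order $1$ modulo $u_1$, hence value at most $1$. So both have value $1$, and their difference gives $2w_1\ge1$. Thus $(2,0)\in\Delta(J;u')$, and $\de_\La(A,u')\le2<\de_\La(A,u)$.
\end{Ex}

\begin{Ex}
The bound in Theorem~\ref{C}(2) is sharp. Let $N>n\ge2$ with $n\nmid N$. The curves $y^n-u^N$ and $y^n$ agree modulo $\fm^N$. For $\La=(1)$, the first has $\de=N/n$, so that $N=n\de$, and the second has $\de=\infty$.

The product formula in Theorem~\ref{C}(1) needs separability. Let $A$ be defined by $y^p+\mu u^p$, where $p=\operatorname{char}k$ and $\mu\notin k^p$. Then $\Delta(A,u)=[1,\infty)$. Complete $A[x]$ at $\id{\fm,t}$, where $t=\mu-x^p$. The equation becomes $(y+xu)^p+tu^p$, so the new polyhedron does not contain $(1,0)$.
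\end{Ex}

\begin{Ex}\label{Ex:two}
Let $k$ be perfect of characteristic $2$, and let $s=0$. Let $A_1$ and $A_2$ be defined by $y_1y_2+u_1u_2^3$ and $y^2+u_1u_2^3$. Both have $\Delta^\sharp=\{\x\in\IR^2_{\ge0}\mid|\x|\ge2\}$. For a transversal system $v$, the initial forms for the weight $(1/2,1/2)$ are $Y_1Y_2+g(V)$ and $Y^2+g(V)$, where $g$ is $U_1U_2^3$ written in the new linear coordinates.

For $A_2$, a translation of $Y$ removes the term $V_1^4$. So $(2,0)$ lies in no $\Delta(A_2,v)$. For $A_1$, no form $Y_1Y_2+g_0(V)$ with $g_0\ne0$ splits. Using weights near $(1/2,1/2)$, we see that $(2,0)\in\Delta(A_1,v)$ exactly when $g(1,0)\ne0$, and that $(0,2)\in\Delta(A_1,v)$ exactly when $g(0,1)\ne0$.

For infinite $k$, the largest polyhedra of $A_1$ and $A_2$ are therefore different. For $k=\mathbb F_2$, the form $g$ is non-zero at exactly one point of $k^2$. So each of $(2,0)$ and $(0,2)$ lies in some $\Delta(A_1,v)$, but they never lie in the same one. There is no largest polyhedron in this case.
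\end{Ex}

\appendix
\section{Points of the Ridge}

Let $G=k[Y_1,\dots,Y_r]/I$ with $I$ homogeneous. The points of its ridge \cite[Chapter~I, \S5]{G} with values in a $k$-algebra $C$ are
$$\Rid(C)=\{P\in C^r\mid\Phi(Y+P)\in I\cdot C[Y]\text{ for all }\Phi\in I\}.$$
This set is closed under addition and, since $I$ is homogeneous, under multiplication by $C$. For a field $C$ it is the directrix of $G\otimes C$. The following fact is standard, and we include a proof.

\begin{Lem}\label{Lem:ridge}
If the directrix of $G$ is zero, then $\Rid(C)=0$ for every geometrically reduced $k$-algebra $C$. This applies to polynomial rings over $K$ and over $K\otimes_kK$, for any separable extension $K/k$.
\end{Lem}

\begin{proof}
Let $k^{\rm sep}$ be a separable closure. The vector space $\Rid(k^{\rm sep})$ is stable under the Galois group, so it is spanned by $\Rid(k)=0$. Suppose that $P\in\Rid(C)$ has a coordinate $P_j\ne0$. We may assume $C$ finitely generated. Then $C[1/P_j]$ is non-zero and geometrically reduced, so it has a $k^{\rm sep}$-point. The image of $P$ at this point is a non-zero element of $\Rid(k^{\rm sep})$, a contradiction.
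\end{proof}

\end{document}
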